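# Graph paper for tilings: a short proof of the Sadun–Williams theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun and Williams proved that a tiling space of finite local complexity is a fiber bundle over a torus, and is in fact homeomorphic to the suspension of a $\mathbb Z^d$ subshift, which has finite type exactly when the tiling space does. Their proof deforms the tiles twice, first into rational polyhedra and then into unions of cubes. We give a self-contained proof that does not change the shape of any tile. It is the same in every dimension, and uses only the pigeonhole principle, the contraction principle and compactness.

## 1. Introduction

### Definitions

All distances are in the sup norm, and $B(r)=[-r,r]^d$.

Fix finitely many *prototiles*. These are nonempty compact subsets of $\mathbb R^d$, each the closure of its interior and each with its own label. A *tile* is a translate $t=p+x_t$ of a prototile $p$, and $x_t$ is its *position*. A *tiling* is a set of tiles that cover $\mathbb R^d$ and have disjoint interiors. By a volume count, a cube of given size meets a bounded number of tiles of any tiling.

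For a set of tiles $T$, let $T[r]$ be the set of those that meet $B(r)$. The *$r$-patches* of $T$ are the sets $(T-x)[r]$, $x\in\mathbb R^d$. Tilings carry the usual metric topology, in which two tilings are close if they agree on a large cube after a small translation. The translation action is continuous.

A *tiling space* is a nonempty, closed, translation-invariant set $P$ of tilings. It has *finite local complexity* (FLC) if for every $r$ the set
$$V_r=\{x_t-x_u:\ t,u\in T\in P,\ \operatorname{dist}(t,u)\le r\}$$
is finite. It has *finite type*, or is *defined by local matching rules*, if there is a *range* $R$ such that every tiling whose $R$-patches all occur in tilings of $P$ belongs to $P$.

A *subshift* is a closed set $\Sigma\subset A^{\mathbb Z^d}$, with $A$ finite, that is invariant under the shifts $(\sigma^n\omega)(k)=\omega(n+k)$. It has *finite type* if there is a range $N$ such that $\omega\in\Sigma$ whenever every $\sigma^n\omega$ agrees on $B(N)$ with some element of $\Sigma$. Its *suspension* is the compact space
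$$S(\Sigma)=(\Sigma\times\mathbb R^d)\big/\big((\omega,s+n)\sim(\sigma^n\omega,s),\ n\in\mathbb Z^d\big).$$
As usual, we identify $[\omega,s]$ with the tiling by the unit cubes $n-s+[0,1]^d$, marked $\omega(n)$.

### The theorem

**Theorem** (Sadun–Williams [SW, Theorems 1 and 2]). *Let $P$ be an FLC tiling space in $\mathbb R^d$. There is a subshift $\Sigma$ such that:*

1. *$P$ is homeomorphic to the space $S(\Sigma)$ of tilings by marked cubes;*
2. *$P$ is a fiber bundle over $\mathbb R^d/\mathbb Z^d$ with totally disconnected fiber $\Sigma$;*
3. *$P$ has finite type if and only if $\Sigma$ does, if and only if $S(\Sigma)$ does.*

Neither minimality nor aperiodicity is assumed.

In [SW] the tiles are polyhedra that meet full face to full face. Such spaces have FLC. Indeed, two tiles at distance at most $r$ are joined by a chain of boundedly many tiles in which consecutive tiles share a facet, and a shared facet allows only finitely many relative positions. So the statement above contains both theorems of [SW].

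### Previous proofs

Williams [W] obtained the bundle structure for the Penrose, Ammann and DA tiling spaces. The general proof in [SW] has five steps.

1. Triangulate the tiles, and perturb their edge vectors to a rational solution of the linear relations among them.
2. Build new tiles with these edges, and homeomorphisms from the old tiles to the new ones, skeleton by skeleton.
3. Reassemble every tiling from the new tiles, checking independence of the path of assembly.
4. Replace edges by zig-zags, 2-faces by unions of squares, and so on, and cut the resulting regions into cubes. For $d\ge3$ this step is sketched.
5. For the finite-type statement, invoke the theorem of Radin and Sadun [RS] that conjugacies preserve finite type.

Tiles that are not polyhedra are first replaced by Voronoi cells; see [S].

The deformation method was later developed using cohomology and pattern-equivariant forms [CS1, Ke, JS]. In that language, Clark and Sadun [CS2, §4] obtain a torus fibration from an integral class represented by a nearly constant invertible form. The proof of the general theorem described in recent work such as [AR] is still that of [SW], and I know of no simpler one in the literature.

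### What is new

The theorem is not new. The contribution is the following proof.

> Attach to each tile a piece of graph paper, that is, of the lattice $\mathbb Z^d$. By Dirichlet's theorem we can choose the unit of length so that the pieces on neighboring tiles almost line up. Together they form one slightly distorted copy of $\mathbb Z^d$, drawn on the tiling by a local rule. The subshift records what is seen from each point of this grid.

This replaces steps 1–4. There are no triangulations, linear systems, new tiles or zig-zags, and there is no induction on dimension. The two intermediate tiling spaces of [SW] disappear, and the homeomorphism is the single formula (6). The shapes of the tiles play no role, so no Voronoi reduction is needed. The finite-type statement is proved directly, without [RS].

The auxiliary tools are standard. Inverting a small Lipschitz perturbation of the identity is familiar from deformation theory, and coding by patches from symbolic dynamics. Distorted integer grids serve as cross-sections in Katok's representation theorem for measure-preserving flows [Ka] and in Slutsky's Borel version [Sl]. Those grids are only required to be measurable. The new step is the construction in §3 of a grid by a local rule.

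## 2. Grids

Put $\delta=1/(8d)$, and let $e_1,\dots,e_d$ be the standard basis. A *grid* is a map $g:\mathbb Z^d\to\mathbb R^d$ with $g(0)=0$ whose *steps* $g(n+e_i)-g(n)$ lie within $\delta$ of $e_i$, for all $n$ and $i$. We extend every grid to $\mathbb R^d$ by multilinear interpolation on each unit cube.

**Lemma 1.** *A grid is a bijection of $\mathbb R^d$, and*
$$\tfrac12|s-s'|\le|g(s)-g(s')|\le\tfrac32|s-s'|.$$
*In particular, every point of $\mathbb R^d$ is within $3/4$ of a point of $g(\mathbb Z^d)$.*

*Proof.* Let $f(s)=g(s)-s$. On each unit cube, $\partial_if$ is a convex combination of vectors $f(n+e_i)-f(n)$, so $|\partial_i f|\le\delta$. Hence $f$ is Lipschitz with constant $d\delta\le\frac12$, which gives the inequalities.

For each $y$, the contraction $s\mapsto y-f(s)$ has a unique fixed point, so $g(s)=y$ has a unique solution. Taking $n\in\mathbb Z^d$ with $|s-n|\le\frac12$ gives $|y-g(n)|\le\frac34$. ∎

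**Lemma 2.** *Suppose that $0\in L\subset\mathbb R^d$ and that*

- *(a) distinct points of $L$ are more than $3/4$ apart;*
- *(b) for every $x\in L$ and $e\in\{\pm e_1,\dots,\pm e_d\}$, some point of $L$ is within $\delta$ of $x+e$.*

*Then there is exactly one grid $g$ with $g(\mathbb Z^d)\subset L$, and it satisfies $g(\mathbb Z^d)=L$.*

*Proof.* Since $4\delta\le\frac12$, at most one point of $L$ lies within $2\delta$ of any given point. So the point in (b) is unique; call it $\tau_e x$. Likewise, $\tau_e\tau_{e'}x$ is the only point of $L$ within $2\delta$ of $x+e+e'$. Hence the maps $\tau_e$ commute, and $\tau_{-e}=\tau_e^{-1}$. Therefore
$$g(n)=\tau_{e_1}^{n_1}\cdots\tau_{e_d}^{n_d}(0)$$
is a grid in $L$. It is the only one, because each step is forced. By Lemma 1, every point of $L$ is within $3/4$ of some $g(n)$, and so equals $g(n)$ by (a). ∎

## 3. Drawing a grid on a tiling

**The unit of length.** Put $\varepsilon=\delta/2$. Call a tiling *aligned* if $x_t-x_u$ is within $\varepsilon$ of $\mathbb Z^d$ for any two of its tiles with $\operatorname{dist}(t,u)\le3$.

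Since $V_3$ is finite, there is an integer $q\ge1$ such that every vector of $qV_3$ is within $\varepsilon$ of $\mathbb Z^d$. This is Dirichlet's pigeonhole argument: two multiples of the point $(v)_{v\in V_3}$ of the compact torus $(\mathbb R^d/\mathbb Z^d)^{V_3}$ are $\varepsilon$-close, and we subtract them.

Dilate everything by $q$. This changes neither the topology of $P$ nor whether $P$ has finite type. Tiles that are now at distance at most 3 were at distance at most 3 before. So **we may assume that every tiling in $P$ is aligned.**

**The grid points.** Let $T$ be any aligned tiling. The *dots* of a tile $t\in T$ are the points of $x_t+\mathbb Z^d$ within distance 1 of $t$. Every tile has a dot.

Suppose two dots $x,y$ satisfy $|x-y|\le\frac34$. Their tiles are at distance at most 3, so $x-y$ is within $\varepsilon$ of an integer vector. That vector is $0$, since $\frac34+\varepsilon<1$. Thus
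$$|x-y|\le\tfrac34\quad\Longrightarrow\quad|x-y|\le\varepsilon .$$
It follows that being within $3/4$ is an equivalence relation on dots. Its classes are finite and have diameter at most $\varepsilon$. Define
$$L(T)=\{\text{the lexicographically first dot of each class}\}.$$

**Lemma 3.** *The set $L(T)$ satisfies (a) and (b). Moreover,*
$$L(T-v)=L(T)-v,\quad\text{and whether }0\in L(T)\text{ depends only on }T[2].\tag{1}$$

*Proof.* Property (a) holds by definition.

For (b), let $x\in L(T)$ be a dot of $t$, and let $u$ be a tile containing $x+e$. Then $\operatorname{dist}(t,u)\le2$. So the point $x+e\in x_t+\mathbb Z^d$ is within $\varepsilon$ of a point $y\in x_u+\mathbb Z^d$. This $y$ is a dot of $u$, and the first dot of its class is within $2\varepsilon=\delta$ of $x+e$.

For (1), the construction commutes with translation, and all dots in $B(3/4)$ come from tiles of $T[2]$. ∎

Call $T$ *pointed* if it is aligned and $0\in L(T)$. By Lemma 2, a pointed tiling has a unique grid $g_T$ with $g_T(\mathbb Z^d)=L(T)$. For $n\in\mathbb Z^d$, the tiling
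$$T^n=T-g_T(n)$$
is again pointed, and uniqueness of the grid gives
$$g_{T^n}(s)=g_T(s+n)-g_T(n)\qquad(s\in\mathbb R^d).\tag{2}$$

## 4. The homeomorphism

**The code.** Define the *code* of a pointed tiling $T$ by
$$c_T(n)=T^n[4]\qquad(n\in\mathbb Z^d).$$
By (2),
$$c_{T^n}=\sigma^nc_T.\tag{3}$$

Let $N\ge1$ be an integer. The points $g_T(n)$ with $|n|\le N$ can be found step by step from $0$ inside $L(T)\cap B(2N)$. So (1) shows that
$$T[2N+2]\text{ determines }g_T\text{ on }B(N),\qquad T[2N+4]\text{ determines }c_T\text{ on }B(N).\tag{4}$$

Apply this to $T^n$ with $N=1$. We see that the symbol $c_T(n)$ determines the $d$ steps $g_T(n+e_i)-g_T(n)$. Hence $c_T$ determines $g_T$. By Lemma 1, every tile comes within $3/4$ of a grid point, so
$$T=\bigcup_{n\in\mathbb Z^d}\big(c_T(n)+g_T(n)\big).\tag{5}$$
Thus *a pointed tiling is determined by its code.*

**The subshift.** Let $X$ be the set of pointed tilings in $P$. For each $r$, the patch $T[r]$ takes only finitely many values on $X$. Indeed, $0$ is a dot of some tile $t\in T$. Then $x_t\in\mathbb Z^d$ and $\operatorname{dist}(0,t)\le1$, which leaves finitely many possibilities for $t$. FLC then leaves finitely many possibilities for $T[r]$. In particular, the alphabet $A=\{T[4]:T\in X\}$ is finite.

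By a diagonal argument, every sequence in $X$ has a subsequence along which each patch $T[r]$ is eventually constant. This subsequence converges to a tiling, which lies in $P$ because $P$ is closed, and in $X$ by (1). So $X$ is compact. Since limits are unique, the same argument shows that each map $T\mapsto T[r]$ is locally constant on $X$.

By (4), the maps $T\mapsto c_T$ and $(T,s)\mapsto g_T(s)$ are therefore continuous. The first is injective, so it is a homeomorphism from $X$ onto the compact set
$$\Sigma=\{c_T:T\in X\}\subset A^{\mathbb Z^d}.$$
By (3), $\Sigma$ is a subshift.

**Proof of part 1.** Define
$$\Phi:S(\Sigma)\to P,\qquad \Phi[c_T,s]=T-g_T(s).\tag{6}$$
By (2), $T^n-g_{T^n}(s)=T-g_T(s+n)$. Together with (3), this shows that $\Phi$ is well defined. It is continuous by the preceding paragraph.

*$\Phi$ is onto.* Every tiling in $P$ has a pointed translate, so it equals $T-y$ for some $T\in X$ and $y\in\mathbb R^d$. By Lemma 1, $y=g_T(s)$ for some $s$.

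*$\Phi$ is one-to-one.* Suppose that $T-g_T(s)=U-g_U(s')$ with $T,U\in X$. Then $U=T-x$, where $x=g_T(s)-g_U(s')$. Since $U$ is pointed, $x\in L(T)$. So $x=g_T(n)$ for some $n$, and $U=T^n$. By (2),
$$g_T(s)=g_T(n)+g_{T^n}(s')=g_T(s'+n).$$
Hence $s=s'+n$, and $[c_T,s]=[\sigma^nc_T,s']=[c_U,s']$.

A continuous bijection from a compact space to a metric space is a homeomorphism. ∎

**Proof of part 2.** Project $[\omega,s]\in S(\Sigma)$ to $s\bmod\mathbb Z^d$. Over the image of any open unit cube $Q\subset\mathbb R^d$, this is the product projection $\Sigma\times Q\to Q$. The fiber $\Sigma\subset A^{\mathbb Z^d}$ is totally disconnected. ∎

## 5. Local matching rules

We now prove part 3.

First, $\Sigma$ has finite type exactly when $S(\Sigma)$ does. If the 1-patches of a tiling by marked cubes occur in $S(\Sigma)$, then touching cubes differ by integer vectors. By connectedness the tiling is then given by a pair $(\omega,s)$ with $\omega\in A^{\mathbb Z^d}$, and its patches are translates of rectangular blocks of $\omega$. So rules on patches and rules on blocks are interchangeable. It remains to compare $\Sigma$ with $P$.

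**If $\Sigma$ has finite type, so does $P$.** Let $N\ge1$ be a range for $\Sigma$, and put $R=2N+4$. Let $T$ be a tiling whose $R$-patches all occur in $P$. Since $R\ge3$, it is aligned, and after a translation it is pointed.

For each $n$, choose $U_n\in P$ with $U_n[R]=T^n[R]$. By (1), $U_n\in X$. By (3) and (4), $\sigma^nc_T$ agrees with $c_{U_n}$ on $B(N)$. Hence $c_T\in\Sigma$, that is, $c_T=c_U$ for some $U\in X$. A pointed tiling is determined by its code, so $T=U\in P$.

**If $P$ has finite type, so does $\Sigma$.** Let $R\ge3$ be a range for $P$, let $D$ bound the diameters of the tiles, and fix an integer $N\ge2(R+D+5)$. Suppose that $\omega\in A^{\mathbb Z^d}$, and that for each $n$ there is $U_n\in X$ with
$$\omega(n+k)=c_{U_n}(k)\qquad(|k|\le N).$$
We decode $\omega$ using formula (5).

Each symbol $\omega(n)$ prescribes a step along each lattice edge from $n$ to $n+e_i$. Inside $n+B(N)$, the prescribed steps are those of $g_{U_n}$, shifted by $n$. In particular they sum to zero around every unit square. They are therefore the steps of a grid $g$, and
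$$g(n+k)-g(n)=g_{U_n}(k)\qquad(|k|\le N).$$

Let $T$ be the set of tiles $\bigcup_n(\omega(n)+g(n))$, and compare the two unions
$$T-g(n)=\bigcup_k\big(\omega(n+k)+g(n+k)-g(n)\big),\qquad U_n=\bigcup_k\big(c_{U_n}(k)+g_{U_n}(k)\big).$$
The terms with $|k|\le N$ coincide. By Lemma 1, a term of either union with $|k|>N$ lies within $4+D$ of a point of norm greater than $N/2$, so it misses $B(R+1)$. Hence
$$(T-g(n))[R+1]=U_n[R+1]\qquad\text{for all }n.\tag{7}$$

Every point of $\mathbb R^d$ is within 1 of some $g(n)$, so (7) shows that every $R$-patch of $T$ occurs in $P$. Covering and having disjoint interiors are local conditions. Thus $T$ is a tiling, and $T\in P$ by the choice of $R$.

By (1) and (7), every $g(n)$ lies in $L(T)$. So $T\in X$, and $g_T=g$ by the uniqueness in Lemma 2. Finally, (7) gives $c_T(n)=U_n[4]=\omega(n)$ for all $n$. Hence $\omega\in\Sigma$. ∎

## 6. Two remarks

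**An example.** Tile the line by intervals of lengths $1$ and $(1+\sqrt5)/2$, in any order, with left endpoints as positions. After dilation by 13 the lengths are $13$ and $21.034\ldots$, both within $\varepsilon=1/16$ of an integer. So every such tiling is aligned. All steps of its grid have length 1, except for one step of length $1.034\ldots$ just after each long tile.

**The fiber.** The fiber over $0$ is the explicit set $X=\{T\in P:0\in L(T)\}$. By (6) and Lemma 1, $\Phi$ maps orbits onto orbits. So if $P$ is minimal, then $\Sigma$ is minimal, and the fiber is either finite or a Cantor set.

## References

[AR] D. Alatorre and D. Rodríguez-Guzmán, *Tiling spaces are covering spaces over irrational tori*, arXiv:2404.00508.

[CS1] A. Clark and L. Sadun, *When shape matters: deformations of tiling spaces*, Ergodic Theory Dynam. Systems 26 (2006), 69–86; arXiv:math/0306214.

[CS2] A. Clark and L. Sadun, *Small cocycles, fine torus fibrations, and a $\mathbb Z^2$ subshift with neither*, arXiv:1506.02006.

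[JS] A. Julien and L. Sadun, *Tiling deformations, cohomology, and orbit equivalence of tiling spaces*, arXiv:1506.02694.

[Ka] A. Katok, *The special representation theorem for multi-dimensional group actions*, Astérisque 49 (1977), 117–140.

[Ke] J. Kellendonk, *Pattern equivariant functions, deformations and equivalence of tiling spaces*, arXiv:math/0703156.

[RS] C. Radin and L. Sadun, *Isomorphism of hierarchical structures*, Ergodic Theory Dynam. Systems 21 (2001).

[S] L. Sadun, *Tilings, tiling spaces and topology*, arXiv:math/0506054.

[Sl] K. Slutsky, *Katok's special representation theorem for multidimensional Borel flows*, arXiv:2302.11088.

[SW] L. Sadun and R. F. Williams, *Tiling spaces are Cantor set fiber bundles*, Ergodic Theory Dynam. Systems 23 (2003), 307–316; arXiv:math/0105125.

[W] R. F. Williams, *The Penrose, Ammann and DA tiling spaces are Cantor set fiber bundles*, Ergodic Theory Dynam. Systems 21 (2001).
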